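\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\ehc}{\textsc{Edge Hamiltonian Cycle}}
\newcommand{\epath}{edge-Hamiltonian path}
\newcommand{\ecycle}{edge-Hamiltonian cycle}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}

\begin{document}

\title{Edge Hamiltonicity at Connectivity Five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We ask how much connectivity forces an \ecycle\ in graphs and in hypergraphs
of rank three. Our main result is that, in any graph, a set of vertices that
cannot be separated by fewer than five edges lies on a closed trail. Nothing
is assumed about the other vertices. The statement is false with three in place
of five, and the best bound we know of in earlier work is $18$. We deduce that
every $5$-connected line graph of a rank-three hypergraph with minimum degree at
least $10$ is Hamilton-connected. For this class Hamiltonicity was known at
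connectivity $52$, and Thomassen's conjecture is equivalent to the claim that
connectivity $4$ suffices. We also show that every $5$-connected line graph has
a cycle through all its vertices of degree at least $7$. The proof combines an
induction on five-edge cuts with the Skeletal Lemma of Kaiser and Vr\'ana.
\end{abstract}

\section{Introduction}

In the \ehc\ problem we are given a graph or hypergraph, and we must arrange its
edges in a cyclic order so that consecutive edges intersect. Equivalently, we
must find a Hamiltonian cycle in its line graph. Lampis, Makino, Mitsou and Uno
\cite{LMMU} showed that this NP-complete problem is fixed-parameter tractable for
the clique-width of a graph and for the size of a hitting set of a hypergraph.
Their algorithms exploit the fact that a richly connected part of the input can
be traversed in many ways. For graphs they rely on a theorem of Harary and
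Nash-Williams \cite{HN65}: a solution amounts to a closed trail through a vertex
cover.

This raises the question of how much connectivity makes such a trail exist
unconditionally. The question is the central open problem on edge
Hamiltonicity. Thomassen \cite{T86} conjectured that every $4$-connected line
graph is Hamiltonian (see the survey \cite{BRV12}). Jaeger \cite{J79} proved that
every $4$-edge-connected graph has a spanning closed trail, and Zhan \cite{Z91}
that $7$-connected line graphs are Hamiltonian. The strongest known result, due
to Kaiser and Vr\'ana \cite{KV12}, is that $5$-connected line graphs of minimum
degree at least $6$ are Hamilton-connected.

Thomassen's conjecture is equivalent to the same statement for line graphs of
hypergraphs of rank three \cite{LORV20}, but much less has been proved in that
setting. The best connectivity bound is $52$ \cite{KV22}; see \cite{OZ26} for a
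recent account. The difficulty is that the connectivity between the vertices the
trail must visit may be supplied by a large network of vertices it is free to
skip. In \cite{KV12} the optional vertices are pairwise non-adjacent, so that
each can be treated as a single hyperedge. For arbitrary networks, \cite{KV22}
uses a packing theorem for connectors, which requires edge-connectivity $18$
\cite{DMP16} (see also \cite{WW12}).

\noindent\textbf{Overview of results} We show that arbitrary networks of optional
vertices require no more connectivity than the special case of \cite{KV12}.
Our main theorem (Theorem~\ref{thm:main}) states that every $5$-edge-connected
set of vertices, in any graph, lies on a closed trail. This is a version of
Jaeger's theorem for a prescribed set of vertices. Its constant is within one of
the best possible, since the Petersen graph has no spanning closed trail.

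We then return to edge Hamiltonicity. We show that a hypergraph of rank three
has an \epath\ between any two hyperedges whenever it has a hitting set, of any
size, that is $5$-edge-connected in the incidence graph
(Theorem~\ref{thm:hyper}). It follows that $5$-connected line graphs of such
hypergraphs are Hamilton-connected if their minimum degree is at least $10$. In
particular, the bound $52$ drops to $10$, and under the degree condition the
required connectivity is the same as for graphs. Our results also apply without
a minimum degree condition. For instance, every $5$-connected line graph has a
cycle through all its vertices of degree at least $7$, however the vertices of
smaller degree are arranged.

The proof is by induction on a stronger statement, in which we prescribe the
behaviour of the trail at one vertex of degree five. Prescribing a solution at
one vertex so that small cuts can be contracted is a known device, used for
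Steiner trees by Lau \cite{L07}. Here it lets us eliminate all edges between
optional vertices. We then apply the Skeletal Lemma of \cite{KV12,KVskel}. The
prescribed vertex uses up all the slack in the resulting count, and the
information gained from the induction excludes the one remaining case.

We do not settle Thomassen's conjecture, and we do not remove the degree
condition from the theorem of \cite{KV12}. We comment on this at the end of
Section~\ref{sec:hyper}.

\section{Preliminaries}

Graphs are finite and may have parallel edges and loops. For $X\subseteq V(G)$
we write $\delta(X)$ for the set of edges with exactly one end in $X$, and
$d(X)=|\delta(X)|$. The cut $\delta(X)$ \emph{separates} a set $A$ if $A$ meets
both $X$ and its complement. The set $A$ is \emph{$k$-edge-connected} in $G$ if
every cut that separates it has at least $k$ edges. A graph is \emph{Eulerian}
if it is connected and all its degrees are even. Thus $A$ lies on a closed trail
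if and only if it is contained in an Eulerian subgraph. When we contract a set
of vertices we delete the resulting loops.

To \emph{split off} two edges $sx,sy$ is to replace them by a new edge $xy$. We
will use Mader's theorem.

\begin{theorem}[\cite{M78}]\label{thm:mader}
Let $s$ be a vertex of a connected graph. Suppose that $s$ has degree $2$ or at
least $4$, and is incident with no loop and no cut-edge. Then two edges at $s$
can be split off without changing the maximum number of edge-disjoint paths
between any two vertices other than $s$.
\end{theorem}

Hypergraphs may have repeated hyperedges. A hypergraph has \emph{rank three} if
each hyperedge has at most three vertices. Its \emph{incidence graph} is the
bipartite graph that joins each hyperedge to its vertices. We call a hypergraph
\emph{acyclic} if its incidence graph is a forest. The \emph{line graph} $L(H)$
has the hyperedges of $H$ as its vertices, two being adjacent if they intersect.
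A graph is \emph{Hamilton-connected} if any two of its vertices are the ends of a
Hamiltonian path.

We next recall the framework of Kaiser and Vr\'ana. Let $H$ be a hypergraph
whose hyperedges have size two or three. A \emph{quasigraph} $\pi$ assigns to
each hyperedge $e$ either a two-element subset $\pi(e)\subseteq e$ or the empty
set. The non-empty sets $\pi(e)$ are the edges of a graph $\pi^*$ on $V(H)$. A
set \emph{crosses} a partition if it meets at least two of its classes. For
$X\subseteq V(H)$ we say that $\pi$ is
\begin{itemize}
\item \emph{connected on $X$} if $\pi^*[X]$ is connected;
\item \emph{anticonnected on $X$} if, for every partition $\RR$ of $X$ into at
least two classes, some hyperedge $e$ crosses $\RR$ while $\pi(e)$ is empty or
is contained in a class of $\RR$.
\end{itemize}
Let $\PP$ be a partition of $V(H)$. The \emph{residual hypergraph} of $\pi$ and
$\PP$ has the classes of $\PP$ as its vertices. For each $e$ such that $e$
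crosses $\PP$ but $\pi(e)$ does not, it has one hyperedge, consisting of the
classes met by $e$. (In \cite{KV12,KVskel} this is called the complement of
$\pi/\PP$ in $H/\PP$.)

\begin{theorem}[Skeletal Lemma \cite{KV12,KVskel}]\label{thm:skel}
Every hypergraph $H$ with hyperedges of size two or three has a quasigraph $\pi$
and a partition $\PP$ of $V(H)$ such that:
\begin{enumerate}
\item $\pi^*$ is a forest;
\item $\pi$ is connected and anticonnected on each class of $\PP$;
\item the residual hypergraph of $\pi$ and $\PP$ is acyclic.
\end{enumerate}
\end{theorem}

Anticonnectedness is what allows us to correct parities. The following lemma is
also due to Kaiser and Vr\'ana \cite{KV12}. We include its short proof in the
appendix.

\begin{lemma}\label{lem:parity}
If $\pi$ is connected and anticonnected on $V(H)$, then $H$ has a quasigraph
$\tau$ such that the graph $\tau^*$ on $V(H)$ is Eulerian.
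\end{lemma}

\section{Closed Trails}\label{sec:trails}

In this section we prove that every $5$-edge-connected set lies on a closed
trail. We would like to split the graph along a cut with five edges and solve
the two sides separately. A trail on one side uses two or four edges of the cut.
If it uses four, it falls into two pieces, which the other side must join. We
therefore need control over both the edges used at a vertex and the way they
are paired.

\begin{definition}\label{def:instance}
An \emph{instance} $(G,A,r,\mu)$ consists of a graph $G$, a $5$-edge-connected
set $A$ with $|A|\ge2$, a vertex $r\in A$ of degree five, and a set $\mu$ of one
or two disjoint pairs of edges incident with $r$. We call the vertices of $A$
\emph{terminals}, the other vertices \emph{optional}, and the edges in the pairs
of $\mu$ \emph{prescribed}.
\end{definition}

Note that there is no loop at $r$, because $d(\{r\})\ge5$.

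\begin{definition}\label{def:solution}
Let $G_\mu$ be obtained from $G$ as follows. For each $p\in\mu$ create a new
vertex $r_p$, and move the ends of the two edges of $p$ from $r$ to $r_p$. Then
delete $r$ and its remaining edges. A \emph{solution} is an Eulerian subgraph of
$G_\mu$ that contains $A\setminus\{r\}$ and all the vertices $r_p$.
\end{definition}

A solution uses every prescribed edge, since each $r_p$ has degree two. Our goal
is to show that every instance has a solution. Suppose not. In
Lemmas~\ref{lem:prescribed}--\ref{lem:count}, $(G,A,r,\mu)$ is an instance with no
solution for which $|V(G)|+|E(G)|+|A|$ is minimum.

\begin{lemma}\label{lem:prescribed}
Every prescribed edge joins $r$ to an optional vertex.
\end{lemma}

\begin{proof}
First suppose that $A=\{r,v\}$. By Menger's theorem there are five edge-disjoint
paths from $r$ to $v$, one starting with each edge at $r$. The two or four paths
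that start with prescribed edges form a solution. Hence $|A|\ge3$.

Now suppose that a prescribed edge joins $r$ to a terminal $v$. The smaller
instance $(G,A\setminus\{v\},r,\mu)$ has a solution. This solution uses the edge,
so it contains $v$, and therefore solves the original instance. \qed
\end{proof}

We call a cut \emph{tight} if it separates $A$ and has exactly five edges. The
next lemma is the reason for introducing $\mu$.

\begin{lemma}\label{lem:tight}
Every tight cut is of the form $\delta(\{v\})$ for a terminal $v$.
\end{lemma}

\begin{proof}
Let $\delta(X)$ be tight, with $r\notin X$. Both sides contain a terminal, so we
may assume for a contradiction that both have at least two vertices.

Let $G_1$ be obtained from $G$ by contracting $X$ to a vertex $x$, and let
$A_1=(A\setminus X)\cup\{x\}$. A cut of $G_1$ that separates $A_1$ is a cut of $G$
that separates $A$. Thus $(G_1,A_1,r,\mu)$ is a smaller instance, and it has a
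solution $F_1$. The degree of $x$ in $F_1$ is even, positive and at most five, so
it is two or four. Cut an Euler tour of $F_1$ at its visits to $x$. This gives
one or two closed trails, each of which visits $x$ once. For each of them, put
the pair $q$ of its two edges at $x$ into a set $\nu$. Let $W_q$ be the connected
graph that remains of this trail when $x$ is removed.

Let $G_2$ be obtained from $G$ by contracting $V(G)\setminus X$ to a vertex $z$,
and let $A_2=(A\cap X)\cup\{z\}$. The edges at $z$ are those of $\delta(X)$. So
$(G_2,A_2,z,\nu)$ is also a smaller instance, and it has a solution $F_2$.

The two solutions use the same edges of $\delta(X)$. Let $F$ be the subgraph of
$G_\mu$ formed by their union. A vertex outside $X$ has the same degree in $F$ as
in $F_1$, and a vertex in $X$ has the same degree as in $F_2$. So all degrees are
even, and $F$ contains all the required vertices. Finally, $F$ arises from the
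connected graph $F_2$ by replacing each vertex $z_q$ with the connected graph
$W_q$ (the graphs $W_q$ may share vertices). Hence $F$ is connected, and it is a
solution. \qed
\end{proof}

We can now see that the network of optional vertices has a very simple form.

\begin{lemma}\label{lem:structure}
The graph $G$ has no loops. Every optional vertex has degree three and is
adjacent to three distinct terminals.
\end{lemma}

\begin{proof}
Every edge lies in a tight cut. For an edge at $r$ this cut is $\delta(\{r\})$.
Any other edge that lies in no tight cut could be deleted to give a smaller
instance with no solution. By Lemma~\ref{lem:tight}, there are no loops, and
every edge is incident with a terminal of degree five. An isolated optional
vertex could also be deleted, so $G$ is connected.

Let $s$ be optional. Each of its neighbours is a terminal of degree five.
Suppose that an edge $sv$ is a cut-edge, and let $Z$ be its side containing $s$.
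Since $A$ is $5$-edge-connected and $v\in A$, the set $Z$ contains no terminal.
Then $\delta(Z\cup\{v\})$ separates $A$ and has four edges, which is impossible.
In particular, $s$ does not have degree one.

If the degree of $s$ is not three, we split off two edges at $s$ using
Theorem~\ref{thm:mader}. The set $A$ remains $5$-edge-connected, so the two edges
do not both end at $r$. If one of them ends at $r$, the new edge takes its place
in $\mu$, if it had one. We obtain a smaller instance. Its solution gives a
solution of the original instance when the new edge, if used, is replaced by the
two old ones. Hence $s$ has degree three.

Finally, if two edges join $s$ to the same terminal $v$, then
$d(\{s,v\})\le 5+3-4=4$, which is again impossible. \qed
\end{proof}

We may therefore encode $G$ by a hypergraph $H$ on $A$. It has a hyperedge of
size two for each edge between terminals, and a hyperedge of size three for each
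optional vertex. The five edges at $r$ correspond to five distinct hyperedges.
For a non-empty set $X\subseteq A\setminus\{r\}$, let $d_H(X)$ be the number of
hyperedges that meet both $X$ and $A\setminus X$. Let $X^+$ consist of $X$ and
the optional vertices with at least two neighbours in $X$. Then
$d_H(X)=d(X^+)$. By Lemma~\ref{lem:tight},
\begin{equation}\label{eq:cuts}
d_H(X)\ge5,\qquad\text{and}\qquad d_H(X)\ge 6\ \text{ if }\ |X|\ge2
\ \text{ and }\ X\ne A\setminus\{r\}.
\end{equation}

Let $H_\mu$ be the corresponding encoding of $G_\mu$. Its vertices are the
\emph{old} vertices $A\setminus\{r\}$ and the \emph{new} vertices $r_p$. In a
hyperedge that corresponds to an edge of $p\in\mu$, we replace $r$ by $r_p$. We
remove $r$ from the other hyperedges that contain it, and discard any hyperedge
that is left with only one vertex. No hyperedge of $H_\mu$ contains two new
vertices. By Lemma~\ref{lem:prescribed}, each new vertex lies in exactly two
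hyperedges, both of size three.

It remains to apply the Skeletal Lemma to $H_\mu$. The idea is to count the
incidences between its classes and the hyperedges that cross them. The first
inequality in \eqref{eq:cuts} leaves exactly one bad case, and the second
excludes it.

\begin{lemma}\label{lem:count}
The hypergraph $H_\mu$ has a quasigraph that is connected and anticonnected on
$V(H_\mu)$.
\end{lemma}

\begin{proof}
Let $\pi$ and $\PP$ be given by Theorem~\ref{thm:skel}, and let $N=|\PP|$. Let $m$
be the number of pairs $(e,Z)$ such that $e$ is a hyperedge of $H_\mu$ that
crosses $\PP$ and $Z$ is a class that meets $e$.

We first bound $m$ from below. Call a class \emph{old} if it contains an old
vertex. Any other class is a single new vertex, because $\pi$ is connected on it
and no hyperedge contains two new vertices. Let $j\le2$ be the number of these
other classes. They contribute exactly $2j$ to $m$. Define
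\[
\sigma=\sum_{Z\text{ old}}\bigl(d_H(Z\cap A)-5\bigr).
\]
By \eqref{eq:cuts}, every term of this sum is non-negative.

Let $Z$ be an old class, and consider a hyperedge $e$ of $H$ counted by
$d_H(Z\cap A)$. It gives a pair counted by $m$, unless it has been discarded or
its image in $H_\mu$ lies inside $Z$. In both exceptional cases
$e\setminus Z=\{r\}$, so $e$ is exceptional for only one class. Moreover, $e$ is
not one of the $2j$ hyperedges whose new vertex forms a class by itself. There
are thus at most $5-2j$ exceptions in total, and
\begin{equation}\label{eq:lower}
m\ \ge\ 5(N-j)+\sigma-(5-2j)+2j\ =\ 5(N-1)-j+\sigma .
\end{equation}

We now compute $m$ in another way. Among the hyperedges $e$ that meet exactly
$i$ classes, where $i\in\{2,3\}$, let $t_i$ be the number for which $\pi(e)$
crosses $\PP$, and let $c_i$ be the number of the others. The graph $\pi^*$ is a
forest and each class induces a subtree of it. Contracting the classes therefore
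gives a forest, say with $1+\alpha$ components. The residual hypergraph is
acyclic, say with $1+\beta$ components. Hence
\[
t_2+t_3=N-1-\alpha,\qquad c_2+2c_3=N-1-\beta,
\]
and so
\begin{equation}\label{eq:upper}
m=2t_2+3t_3+2c_2+3c_3=5(N-1)-3\alpha-2\beta-t_2-c_3 .
\end{equation}
Comparing \eqref{eq:lower} and \eqref{eq:upper}, we obtain
\begin{equation}\label{eq:key}
3\alpha+2\beta+t_2+c_3+\sigma\ \le\ j\ \le\ 2 .
\end{equation}
In particular, $\alpha=0$.

Suppose that $\beta>0$. Then \eqref{eq:key} forces $\beta=1$, $j=2$ and
$t_2=c_3=\sigma=0$. Since there is an old class, $N\ge3$, and thus $t_3=N-1>0$. A
hyperedge that meets three classes contains at most one new vertex, so there are
at least two old classes. The residual hypergraph has only two components, so
the two new vertices cannot both be isolated in it. Let $e$ be a hyperedge that
contains a new vertex and is represented in the residual hypergraph. It has
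three vertices, but it meets only two classes because $c_3=0$. Its two old
vertices therefore lie in the same class $Z$. Now $|Z\cap A|\ge2$, and
$Z\cap A\ne A\setminus\{r\}$ because there is another old class. By
\eqref{eq:cuts} we get $\sigma\ge1$, a contradiction. Hence $\beta=0$.

Since $\alpha=0$ and $\pi$ is connected on each class, $\pi$ is connected on
$V(H_\mu)$. To see that it is anticonnected, let $\RR$ be a partition of
$V(H_\mu)$ into at least two classes. If some $Z\in\PP$ crosses $\RR$, the
anticonnectedness of $\pi$ on $Z$, applied to the partition that $\RR$ induces on
$Z$, provides the required hyperedge. Otherwise each class of $\RR$ is a union of
classes of $\PP$. The residual hypergraph is connected, so some hyperedge $e$
crosses $\RR$ while $\pi(e)$ does not cross $\PP$. Then $\pi(e)$ is empty or lies
in a class of $\RR$, as required. \qed
\end{proof}

\begin{theorem}\label{thm:rooted}
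Every instance has a solution.
\end{theorem}

\begin{proof}
Otherwise, take a minimum counterexample as above. By Lemmas~\ref{lem:count}
and~\ref{lem:parity}, $H_\mu$ has a quasigraph $\tau$ such that $\tau^*$ is
Eulerian and spans $V(H_\mu)$. Replace each edge $\tau(e)$ by the corresponding
edge of $G_\mu$, or by the path of length two through the optional vertex that
corresponds to $e$. This gives a solution, a contradiction. \qed
\end{proof}

Our main result follows at once.

\begin{theorem}\label{thm:main}
In any graph, every non-empty $5$-edge-connected set of vertices lies on a closed
trail.
\end{theorem}

\begin{proof}
Let $A$ be such a set and let $v\in A$. Add a new terminal $r$, joined to $v$ by
five parallel edges, and prescribe one pair $p$ of them. Take a solution and
delete $r_p$. This removes two parallel edges at $v$, and leaves an Eulerian
subgraph of the original graph that contains $A$. \qed
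\end{proof}

\section{Hypergraphs}\label{sec:hyper}

In this section $H$ is a hypergraph of rank three and $B$ is its incidence graph.
Every hyperedge has degree at most three in $B$, so a trail of $B$ passes through
it at most once. This is why trails in $B$ give paths in $L(H)$.

We want to prescribe the first and last hyperedges of the path. Deleting them
might lower the connectivity, so instead we route one incidence of each through
the special vertex of Theorem~\ref{thm:rooted}.

\begin{lemma}\label{lem:ends}
Let $A\subseteq V(H)$ be $5$-edge-connected in $B$, and let $e,f$ be distinct
hyperedges that meet $A$. Then $B$ has a trail from $e$ to $f$ that contains $A$
and visits $e$ and $f$ only at its ends.
\end{lemma}

\begin{proof}
For $g\in\{e,f\}$ choose $v_g\in g\cap A$. Add a vertex $r$ to $B$, and replace
each of the two edges $gv_g$ by the edges $gr$ and $rv_g$. No cut becomes
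smaller, so $A$ is still $5$-edge-connected.

Among the sets $Y$ with $r\in Y$ and $Y\cap A=\emptyset$, choose one that
minimizes $d(Y)$. Then $d(Y)\le d(\{r\})=4$. Contract $Y$ to a vertex, still
called $r$, and add $5-d(Y)$ further edges from $r$ to $v_e$. Now $r$ has degree
five. A cut that separates $A$ has at least five edges, and by the choice of $Y$
so does a cut that has $r$ on one side and all of $A$ on the other. Hence
$A\cup\{r\}$ is $5$-edge-connected.

For $g\in\{e,f\}$, let $a_g$ be the edge $rv_g$ if $g\in Y$, and the edge $rg$
otherwise. Apply Theorem~\ref{thm:rooted} with the single pair $p=\{a_e,a_f\}$.
Removing $r_p$ from an Euler tour of the solution leaves a trail of $B$ that
contains $A$ and avoids $Y$. If $g\in Y$, the corresponding end of this trail is
$v_g$, and we extend it by the edge $v_gg$. If $g\notin Y$, that end is $g$
itself. In this case $g$ has degree two in the solution, and one of its two edges
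is $a_g$, so $g$ occurs nowhere else on the trail. \qed
\end{proof}

\begin{theorem}\label{thm:hyper}
Let $H$ have rank three, let $A\subseteq V(H)$ be $5$-edge-connected in its
incidence graph, and let $E_A$ be the set of hyperedges that meet $A$. Then any
two distinct hyperedges of $E_A$ are the ends of a path of $L(H)$ that contains
$E_A$. In particular, if $A$ is a hitting set, then $H$ has an \epath\ between any
two of its hyperedges.
\end{theorem}

\begin{proof}
Take the trail given by Lemma~\ref{lem:ends}. Its hyperedges are distinct, and in
the order in which they occur they form a path of $L(H)$ with the required ends.
For each $v\in A$ in turn, choose one visit of the trail to $v$. At this point
insert, in any order, all the hyperedges that contain $v$ and are not yet on the
path. Consecutive hyperedges still intersect, and in the end the path contains
$E_A$. \qed
\end{proof}

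To use this theorem we only need to find a suitable set $A$. The following
standard observation does so; its proof is in the appendix.

\begin{lemma}\label{lem:heavy}
If $L(H)$ is $5$-connected, then the set of vertices of $H$ that lie in at least
five hyperedges is $5$-edge-connected in $B$.
\end{lemma}

\begin{corollary}\label{cor:hyper}
Let $L$ be a $5$-connected line graph of a hypergraph of rank three. Then $L$ has
a cycle through all its vertices of degree at least $10$. If $L$ has minimum
degree at least $10$, and in particular if $L$ is $10$-connected, then $L$ is
Hamilton-connected.
\end{corollary}

\begin{proof}
Let $A$ be the set from Lemma~\ref{lem:heavy}. A hyperedge that avoids $A$ meets
at most $3\cdot3=9$ other hyperedges. So $E_A$ contains all vertices of $L$ of
degree at least $10$, and the second claim follows from
Theorem~\ref{thm:hyper}. For the first claim we may assume that
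$A\ne\emptyset$. Apply Theorem~\ref{thm:hyper} to two hyperedges that share a
vertex of $A$. The resulting path has at least five vertices and its ends are
adjacent, so it closes to a cycle. \qed
\end{proof}

For ordinary graphs, an edge that avoids $A$ meets at most $2\cdot3=6$ other
edges. The same proof then gives the following.

\begin{corollary}\label{cor:graph}
Every $5$-connected line graph has a cycle through all its vertices of degree at
least $7$.
\end{corollary}

The connectivity in these corollaries cannot be lowered to three. Attaching many
pendant edges to each vertex of the Petersen graph gives a graph whose line graph
is $3$-connected, has arbitrarily large minimum degree, and is not Hamiltonian.

We leave open whether Theorem~\ref{thm:main} holds for $4$-edge-connected sets.
In a line graph of minimum degree at least five, every edge of the underlying
graph has an end of degree at least four. A positive answer would therefore show
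that $4$-connected line graphs of minimum degree at least five are Hamiltonian,
which is open even for $5$-connected ones. Our count does not reach this case,
because \eqref{eq:upper} allows up to five incidences per class.

\newpage
\appendix

\section{Omitted Proofs}

\subsection{Proof of Lemma \ref{lem:parity}}

\begin{proof}
Let $\RR_0$ be the partition of $V(H)$ into singletons. As long as $\RR_{i-1}$
has at least two classes, choose a hyperedge $f_i$ that crosses $\RR_{i-1}$ and
for which $\pi(f_i)$ is empty or lies in one class. Let $\RR_i$ be obtained by
merging the classes met by $f_i$. The process ends with $\RR_k=\{V(H)\}$. The
hyperedges $f_1,\ldots,f_k$ are distinct, since $f_i$ crosses none of
$\RR_i,\ldots,\RR_k$.

For a quasigraph $\tau$, call a set \emph{even} or \emph{odd} according to the
parity of the sum of its degrees in $\tau^*$. For $i=k,k-1,\ldots,0$ we construct
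$\tau$ so that $\tau^*$ is connected, $\tau$ agrees with $\pi$ on
$f_1,\ldots,f_i$, and every class of $\RR_i$ is even. For $i=k$ we take
$\tau=\pi$.

In passing from $\RR_i$ to $\RR_{i-1}$, one even class splits into the two or
three classes met by $f_i$. If these are all even, we change nothing. Otherwise
exactly two of them, $Y$ and $Z$, are odd. We distinguish two cases.

If $\pi(f_i)=\emptyset$, let $\tau(f_i)$ consist of a vertex of $f_i\cap Y$ and a
vertex of $f_i\cap Z$. This only adds an edge to $\tau^*$.

Otherwise, we may assume that $f_i=\{a,b,c\}$ and $\pi(f_i)=\{a,b\}$, with
$a,b\in Y$ and $c\in Z$. After the edge $ab$ is removed from $\tau^*$, the vertex
$c$ lies in the same component as $a$ or as $b$, say as $a$. We set
$\tau(f_i)=\{b,c\}$, which keeps $\tau^*$ connected.

In both cases the parities of $Y$ and $Z$ change, and those of the other classes
do not. When $i=0$, the graph $\tau^*$ is connected and all its degrees are even.
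\qed
\end{proof}

\subsection{Proof of Lemma \ref{lem:heavy}}

\begin{proof}
Suppose that a cut of $B$ with at most four edges separates two vertices $u,v$,
each of which lies in at least five hyperedges. Let $S$ be the set of hyperedges
incident with an edge of the cut, so that $|S|\le4$. A hyperedge outside $S$ lies
on the same side of the cut as all its vertices. Hence two intersecting
hyperedges outside $S$ lie on the same side. Each of $u,v$ belongs to a hyperedge
outside $S$, and these two hyperedges lie on opposite sides. Thus $L(H)-S$ is
disconnected, a contradiction. \qed
\end{proof}

\end{document}
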